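\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thme}{Theorem}
\renewcommand{\thethme}{\Alph{thme}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Haagerup approximation property and modular averages]
{Haagerup approximation property and averages over the modular group}
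\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okayasu and Tomatsu proved that all of Araki's positive cones give the
same Haagerup approximation property, and that it agrees with the one
defined by completely positive maps and a weight. We give a short proof
for arbitrary von Neumann algebras and weights. One Gaussian average
over the modular group moves an operator from any cone to any other.
Sakai's Radon--Nikodym theorem then produces the completely positive
maps. The same construction shows that the $L^p$-version of the
property is independent of $p\in(1,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

The Haagerup approximation property (HAP) grew out of U.~Haagerup's
work on free groups \cite{haa2}. M.~Choda \cite{cho} recognized it as a
property of the group von Neumann algebra, and P.~Jolissaint \cite{jol}
showed that, for a finite von Neumann algebra, the choice of trace is
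immaterial.

Examples from quantum groups (see \cite{dfsw}) called for a definition
without a trace, and two were proposed. R.~Okayasu and R.~Tomatsu
\cite{ot1} approximate the identity of the standard Hilbert space by
compact completely positive contractions. We reserve the name HAP for
their notion. M.~Caspers and A.~Skalski \cite{cs1} fix a faithful
normal semifinite weight $\vph$ and use completely positive maps that
decrease $\vph$ and are compact on its GNS space (CS-HAP$_\vph$). To
compare the two, Okayasu and Tomatsu attached a property
$\al$-HAP$_\vph$ to each of H.~Araki's cones $P_\vph^\al$ \cite{ara}.
Their main result is the following \cite[Theorem 3.11]{ot2}.

\begin{thme}\label{thm:A}
For every von Neumann algebra, every faithful normal semifinite weight
$\vph$ on it and every $\al\in[0,1/2]$, the HAP, the $\al$-HAP$_\vph$
and the CS-HAP$_\vph$ are equivalent.
\end{thme}

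The first comparison of the two definitions passes through the core
\cite{cost}. So do the later treatment in \cite{cs2} and the
characterization by bimodules in \cite{oot}. The proof in \cite{ot2} is
more direct. It obtains weight independence by factoring a change of
weight into four operations. It uses the three-lines theorem to move
norm bounds and compactness from a cone to those lying closer to the
middle one. To get back to $P^0_\vph$, it reduces to the $\si$-finite
case and invokes the construction of completely positive maps in
\cite[Theorem 4.8]{ot1}. The CS-HAP needs a further reduction to
separable algebras and \cite[Theorem 4.9]{ot1}.

Our purpose is to give a proof (Theorem \ref{thm:equiv}) that needs
none of these steps and no earlier result on the HAP. It rests on two
observations. First, if $T$ is compact and completely positive for
$P_\vph^\al$, and $s=\be-\al$, then
\[
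\sqrt{\frac r\pi}\int_\R e^{-r(t+is)^2}\De_\vph^{it}T\De_\vph^{-it}\,dt
\]
is compact and completely positive for $P_\vph^\be$, and its norm is at
most $e^{rs^2}\|T\|$. Letting $r\to0$ gives the independence of $\al$
in every direction at once. The independence of $\vph$ follows, since
the middle cone does not depend on $\vph$.

Second, let $T$ be completely positive on $L^2(M)$, and suppose that
$T$ and its adjoint almost fix a cyclic positive vector. Sakai's
Radon--Nikodym theorem gives an element $b\in M$ near $1$ such that
$a\mapsto bT(bab)b$ and its adjoint both decrease that vector. Such an
operator comes from a contractive completely positive map on $M$ that
decreases the corresponding functional. No bound on $\|T\|$ enters.

The second argument works in $L^p(M)$ without change. Hence we also
recover the other main result of \cite{ot2} (Theorem \ref{thm:Lp}).

\begin{thme}\label{thm:B}
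For every von Neumann algebra and every $1<p<\infty$, the $L^p$-HAP is
equivalent to the HAP.
\end{thme}

Several ingredients are borrowed. Averaging against a wide Gaussian is
a classical device, and Lemma \ref{lem:unit} is a form of M.~Terp's
\cite[Lemma 9]{te2}. The closest precedent for our use of it is
\cite[Section 3]{cs2}. There completely positive maps on a finite
algebra are averaged in this way, for a state with bounded invertible
density, and are then cut down to make them contractive. Smoothing on
both sides by a narrow Gaussian comes from \cite{ot2}. Forming a
majorant by the Jordan decomposition and reading off a map from order
intervals come from \cite[Section 4]{ot1}, where methods of
A.~M.~Torpe are followed. What we add is the use of the average above
to change the cone, and the rescaling in Proposition \ref{prop:sakai}.

\section{Preliminaries}

Throughout, $M$ is an arbitrary von Neumann algebra and $W(M)$ is the
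set of its faithful normal semifinite weights. We abbreviate
``completely positive'' to c.p., and ``contractive c.p.''\ to c.c.p.
For operators, weak and strong convergence refer to the operator
topologies. Recall that a convex set of operators on a Banach space has
the same closure in both.

\subsection{Weights and positive cones}

Our reference for modular theory is \cite{tak}. For $\vph\in W(M)$, let
$\La_\vph\colon n_\vph\to H_\vph$ be the GNS map, and let $\De$, $J$,
$\si$ be the modular operator, conjugation and group. The weight $\vph$
is the supremum of the normal positive functionals below it, and the
graph of $\La_\vph$ is closed for the ultraweak and weak topologies. If
$b\in M$ is entire for $\si$, then $n_\vph b\subset n_\vph$ and
\begin{equation}\label{eq:right}
\La_\vph(yb)=J\si_{i/2}(b)^*J\La_\vph(y)\quad\text{for }y\in n_\vph.
\end{equation}

Let $P_\vph^0$ be the closure of
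$\{\La_\vph(x)\mid x\in M^+,\ \vph(x)<\infty\}$. It is contained in
$D(\De^{1/2})$. For $\al\in[0,1/2]$, Araki's cone $P_\vph^\al$ is the
closure of $\De^\al P_\vph^0$. It is a closed convex cone, invariant
under $\De^{it}$. The weight $\vph_m:=\vph\otimes\tr_m$ on
$M\otimes\M_m$ has GNS space $H_\vph\otimes\M_m$ and modular operator
$\De\otimes1$.

\begin{definition}[\cite{ot2}]
An operator $T\in\bB(H_\vph)$ is \emph{$\al$-c.p.}\ if $T\otimes1$
preserves $P_{\vph_m}^\al$ for every $m\in\N$. The algebra $M$ has the
\emph{$\al$-HAP$_\vph$} if $1$ is a strong limit of a net of compact
$\al$-c.p.\ contractions.
\end{definition}

Let $\Phi$ be a normal c.p.\ map on $M$ with $\vph\circ\Phi\le\vph$. By
the Kadison--Schwarz inequality, the formula
$T_\Phi\La_\vph(x):=\La_\vph(\Phi(x))$ defines an operator on $H_\vph$
of norm at most $\|\Phi\|^{1/2}$. It is $0$-c.p., because
$\Phi\otimes\id$ is positive and decreases $\vph_m$.

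\begin{definition}[\cite{cs1,ot2}]
The algebra $M$ has the \emph{CS-HAP$_\vph$} if there is a net of such
maps $\Phi_n$ for which the $T_{\Phi_n}$ are compact and converge
strongly to $1$.
\end{definition}

Neither $(\Phi_n)$ nor $(T_{\Phi_n})$ is assumed to be bounded here.

\subsection{Non-commutative $L^p$-spaces}

Let $L^p(M)$ be Haagerup's $L^p$-space \cite{te1}, with $L^1(M)=M_*$.
Let $1<p<\infty$ and $1/p+1/p'=1$. The pairing $\tr(ac)$ makes
$L^{p'}(M)$ the dual of $L^p(M)$, and the positive cones are dual to
each other. The norm is monotone on the positive cone. We write $T'$
for the transpose of an operator $T$ on $L^p(M)$. We call $T$ c.p.\ if
$T\otimes\id$ is positive on
$L^p(M\otimes\M_m)=L^p(M)\otimes\M_m$ for every $m$.

\begin{definition}[\cite{ot1,ot2}]
The algebra $M$ has the \emph{$L^p$-HAP} if $1$ is a strong limit of a
net of compact c.c.p.\ operators on $L^p(M)$. The \emph{HAP} is the
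$L^2$-HAP.
\end{definition}

The space $L^2(M)$ carries the standard form of $M$ \cite{haa1}. For
every $\vph\in W(M)$, the canonical unitary $H_\vph\simeq L^2(M)$
identifies $P^{1/4}_{\vph_m}$ with $L^2(M\otimes\M_m)^+$ for all $m$.
Thus the HAP and the $1/4$-HAP$_\vph$ are the same statement.

It is convenient to name a formally weaker condition, with no
restriction on norms:
\begin{itemize}
\item[(W$_p$)] $1$ lies in the weak closure of the set of compact c.p.\
operators on $L^p(M)$.
\end{itemize}
It passes to every corner $eMe$, by compressing to
$L^p(eMe)=eL^p(M)e$.

We use four standard facts.
\begin{itemize}
\item[(F1)] \emph{Order intervals}
(\cite[Lemma 2.2]{sch}, \cite[Lemma 1.1]{jx}).
Let $h\in L^1(M)^+$ be the density of a faithful $\om\in M_*^+$. Then
\[
\Th_p\colon M\to L^p(M),\qquad \Th_p(x):=h^{1/2p}xh^{1/2p},
\]
is injective and maps $\{x\mid 0\le x\le1\}$ onto
$\{a\mid 0\le a\le h^{1/p}\}$. The set $\Th_p(M^+)$ is dense in
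$L^p(M)^+$. Under $H_\om\simeq L^2(M)$ we have
$\Th_2(x)=\De^{1/4}\La_\om(x)$.

\item[(F2)] \emph{Continuity}
(\cite[Theorem 4.2]{ko2}, \cite[Lemma 2.3]{ju}).
The map $a\mapsto a^p$ is norm continuous from $L^p(M)^+$ to $L^1(M)$.
If $0\le b_n\le1$ and $b_n\to1$ strongly in $M$, then $b_nab_n\to a$ in
norm for all $a\in L^p(M)$.

\item[(F3)] \emph{Sakai's theorem} \cite{sak}.
If $0\le h\le k$ in $L^1(M)$, then $h=bkb$ for some $b\in M$ with
$0\le b\le1$.

\item[(F4)] \emph{The Heinz inequality} \cite[Theorem 1]{kat}.
If $h,k\in L^1(M)^+$, $b\in M$, $0\le b\le 1$ and $bkb\le h$, then
$bk^sb\le h^s$ for $0<s<1$.
\end{itemize}
In \cite{kat}, (F4) takes the following form, valid for unbounded
positive self-adjoint operators and a contraction $b$: if
$\|k^{1/2}b\xi\|\le\|h^{1/2}\xi\|$ on $D(h^{1/2})$, then
$\|k^{s/2}b\xi\|\le\|h^{s/2}\xi\|$ on $D(h^{s/2})$. For Theorem
\ref{thm:A} only $p=2$ is needed, and then (F2) is elementary.

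The map $\Th_p$ is ultraweak-to-weak continuous, since
$\tr(c\,\Th_p(x))=\tr(h^{1/2p}ch^{1/2p}x)$. By compactness, it is a
homeomorphism for these topologies from the unit ball of $M$ onto its
image.

\section{Haagerup approximation property and Gaussian averages}

\subsection{Moving between positive cones}

Fix $\vph\in W(M)$. For $r>0$ and $z\in\C$, put
$g_r(z):=\sqrt{r/\pi}\,e^{-rz^2}$. Then
\begin{equation}\label{eq:gauss}
\int_\R g_r(t-z)\,dt=1,\qquad
\int_\R|g_r(t-z)|\,dt=e^{r(\operatorname{Im}z)^2}.
\end{equation}
For $T\in\bB(H_\vph)$, we define the strongly convergent integrals
\[
U_r:=\int_\R g_r(t)\De^{it}\,dt,\qquad
A_r^z(T):=\int_\R g_r(t-z)\De^{it}T\De^{-it}\,dt.
\]
Since $U_r=\exp(-(\log\De)^2/4r)$, the operator $\De^sU_r$ is bounded
for all real $s$, and $U_r\to1$ strongly as $r\to\infty$. The function
$z\mapsto A_r^z(T)$ is entire, and
\begin{equation}\label{eq:cov}
A_r^t(T)=\De^{it}A_r^0(T)\De^{-it}\quad\text{for }t\in\R.
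\end{equation}

\begin{lemma}\label{lem:cone}
Let $\al,\be\in[0,1/2]$ and $s:=\be-\al$. Then $\De^sU_r$ maps
$P_\vph^\al$ into $P_\vph^\be$, and $\De^s$ maps
$P_\vph^\al\cap D(\De^s)$ into $P_\vph^\be$.
\end{lemma}

\begin{proof}
For $\zeta\in P_\vph^0$ we have $U_r\zeta\in P_\vph^0$, so
$(\De^sU_r)\De^\al\zeta=\De^\be U_r\zeta\in P_\vph^\be$. The first
claim follows by continuity. The second holds because
$\De^s\xi=\lim_{r\to\infty}\De^sU_r\xi$ for $\xi\in D(\De^s)$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $r>0$, $z\in\C$ and $T\in\bB(H_\vph)$.
\begin{enumerate}
\item We have $\|A_r^z(T)\|\le e^{r(\operatorname{Im}z)^2}\|T\|$, and
$A_r^z(T)$ is compact if $T$ is.
\item If a bounded net $T_n$ converges strongly to $1$, then so does
$A_r^z(T_n)$.
\item If $T$ is $\al$-c.p.\ and $s=\be-\al$, then $A_r^{-is}(T)$ is
$\be$-c.p.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound follows from \eqref{eq:gauss}. If $T$ is compact, the
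integrand is compact and norm continuous in $t$.

(2) By \eqref{eq:gauss},
\[
\|A_r^z(T_n)\xi-\xi\|\le
\int_\R|g_r(t-z)|\,\|(T_n-1)\De^{-it}\xi\|\,dt.
\]
The second factor is bounded, and it tends to $0$ uniformly for $t$ in
compact sets.

(3) Let $\xi,\eta\in D(\De^s)$. By \eqref{eq:cov}, the equality
\[
\langle A_r^z(T)\De^{iz}\xi,\eta\rangle
=\langle A_r^0(T)\xi,\De^{-i\bar z}\eta\rangle
\]
holds for real $z$. Both sides are continuous on the closed strip
between $\R$ and $\R-is$ and analytic inside, so it holds at $z=-is$.
As $\De^s$ is self-adjoint, this says that $A_r^0(T)\xi\in D(\De^s)$
and
\[
A_r^{-is}(T)\De^s\xi=\De^sA_r^0(T)\xi.
\]
Take $\xi=\De^\al\zeta$ with $\zeta\in P_\vph^0$. Since $g_r\ge0$ on
$\R$, the operator $A_r^0(T)$ preserves $P_\vph^\al$. Lemma
\ref{lem:cone} now gives $A_r^{-is}(T)\De^\be\zeta\in P_\vph^\be$.
Hence $A_r^{-is}(T)$ preserves $P_\vph^\be$. The same applies to
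$T\otimes1$ and $\vph_m$.
\end{proof}

\begin{proposition}\label{prop:cones}
For all $\al,\be\in[0,1/2]$, the $\al$-HAP$_\vph$ implies the
$\be$-HAP$_\vph$.
\end{proposition}

\begin{proof}
Let $T_n\to1$ witness the $\al$-HAP$_\vph$, and put $s:=\be-\al$. By
Lemma \ref{lem:average}, the operators $e^{-rs^2}A_r^{-is}(T_n)$ are
compact $\be$-c.p.\ contractions, and for fixed $r$ they converge
strongly to $e^{-rs^2}1$. Now let $r\to0$.
\end{proof}

\subsection{Completely positive maps from completely positive operators}

In the next proof we rescale an operator so that it satisfies the two
inequalities of the Schur test (see \cite{clr} for a non-commutative
form of that test) at a prescribed density.

\begin{proposition}\label{prop:sakai}
Let $1<p<\infty$. Suppose that $M$ satisfies {\rm(W$_p$)} and that
$\om\in M_*^+$ is faithful. Then there are nets of normal c.c.p.\ maps
$\Psi_n$ on $M$ and of compact operators $S_n$ on $L^p(M)$ such that
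\[
\om\circ\Psi_n\le\om,\qquad S_n\Th_p=\Th_p\Psi_n,
\]
and $\Psi_n\to\id_M$ in the point-ultraweak topology.
\end{proposition}

\begin{proof}
Let $h$ be the density of $\om$. As $T$ runs over the compact c.p.\
operators, the operators $T\oplus T'$ form a convex set with $1$ in its
weak closure. So there are compact c.p.\ operators $T_n$ with both
$T_n\to1$ and $T_n'\to1$ strongly. Put
\[
k_n:=h+\bigl|(T_nh^{1/p})^p-h\bigr|+\bigl|(T_n'h^{1/p'})^{p'}-h\bigr|.
\]
Then $k_n$ dominates $h$, $(T_nh^{1/p})^p$ and $(T_n'h^{1/p'})^{p'}$,
and $\|k_n-h\|_1\to0$ by (F2). By (F3), we can write $h=b_nk_nb_n$ with
$0\le b_n\le1$. Since
\[
\om((1-b_n)^2)\le\tr(k_n(1-b_n^2))=\tr(k_n)-\tr(h)\to0,
\]
we have $b_n\to1$ strongly. Thus the c.p.\ operators
$B_n\colon a\mapsto b_nab_n$ converge strongly to $1$ on $L^p(M)$ and
on $L^{p'}(M)$. Applying (F4) to the three elements dominated by $k_n$,
we get
\begin{align*}
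B_nh^{1/p}&\le h^{1/p},& B_nT_nh^{1/p}&\le h^{1/p},\\
B_nh^{1/p'}&\le h^{1/p'},& B_nT_n'h^{1/p'}&\le h^{1/p'}.
\end{align*}
Therefore the compact c.p.\ operator $S_n:=B_nT_nB_n$, whose transpose
is $B_nT_n'B_n$, satisfies
\begin{equation}\label{eq:schur}
S_nh^{1/p}\le h^{1/p},\qquad S_n'h^{1/p'}\le h^{1/p'}.
\end{equation}

By the first inequality, $S_n\otimes\id$ preserves the order interval
$[0,h^{1/p}\otimes1]$ in $L^p(M\otimes\M_m)$ for every $m$. So (F1),
applied to $M\otimes\M_m$, shows that $\Psi_n:=\Th_p^{-1}S_n\Th_p$ is a
well-defined c.c.p.\ map on $M$. It is normal because $\Th_p$ is a
homeomorphism on the unit ball. By the second inequality, for
$x\in M^+$,
\[
\om(\Psi_n(x))=\tr(h^{1/p'}S_n\Th_p(x))
\le\tr(h^{1/p'}\Th_p(x))=\om(x).
\]

Finally, let $0\le x\le1$, $a:=\Th_p(x)$ and $c\in L^{p'}(M)$. Then
\[
\tr(c\,S_na)=\tr\bigl((B_nc-c)\,T_nB_na\bigr)
+\tr\bigl((T_n'c)\,B_na\bigr).
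\]
Since $0\le T_nB_na\le T_nh^{1/p}$ and $T_nh^{1/p}\to h^{1/p}$, the
first term tends to $0$. The second tends to $\tr(ca)$. Hence
$\Th_p(\Psi_n(x))\to\Th_p(x)$ weakly, that is, $\Psi_n(x)\to x$
ultraweakly.
\end{proof}

\subsection{Completely positive maps for an arbitrary weight}

We first approximate a weight from below.

\begin{lemma}[cf.\ {\cite[Lemma 9]{te2}}]\label{lem:unit}
Let $\vph\in W(M)$. Then $1$ is a strong limit of elements $b\in M$
such that
\begin{equation}\label{eq:b}
0\le b\le1,\qquad\vph(b^2)<\infty,\qquad
\vph(bxb)\le\vph(x)\quad\text{for }x\in M^+.
\end{equation}
\end{lemma}

\begin{proof}
By semifiniteness, there are positive contractions $c_j\to1$ strongly
with $\vph(c_j)<\infty$. Put $b:=e^{-r/4}A_r^0(c_j)\in M$. Then
$0\le b\le 1$. Every normal positive functional below $\vph$ is at most
$\vph(c_j)$ at each $\si_t(c_j)$, so
$\vph(b^2)\le\vph(b)\le\vph(c_j)$. By \eqref{eq:cov}, $b$ is entire
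with $\si_z(b)=e^{-r/4}A_r^z(c_j)$. Hence $\|\si_{i/2}(b)\|\le1$, and
\eqref{eq:right} gives the last inequality in \eqref{eq:b}. For fixed
$r$, these elements converge strongly to $e^{-r/4}1$ by Lemma
\ref{lem:average} (2). Now let $r\to0$.
\end{proof}

Let $\cC(M,\vph)$ be the set of normal c.c.p.\ maps $\Phi$ on $M$ such
that $\vph\circ\Phi\le\vph$ and $T_\Phi$ is compact.

\begin{proposition}\label{prop:weight}
Suppose that $M$ satisfies {\rm(W$_2$)}, and let $\vph\in W(M)$. Then
there is a net $\Phi_n$ in $\cC(M,\vph)$ such that $\Phi_n\to\id_M$ in
the point-ultraweak topology and $T_{\Phi_n}\to1$ strongly.
\end{proposition}

\begin{proof}
It is enough to show that $\id_M$ lies in the point-ultraweak closure
of $\cC(M,\vph)$. Indeed, if $\Phi_n\to\id_M$ and $x\in n_\vph$, then
the bounded net $\La_\vph(\Phi_n(x))$ converges weakly to
$\La_\vph(x)$, because $\La_\vph$ has closed graph. So the contractions
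$T_{\Phi_n}$ converge to $1$ weakly, and hence strongly.

\smallskip\noindent
\textbf{Step 1.} Suppose that $\vph$ is finite. Take $\Psi_n$ and $S_n$
from Proposition \ref{prop:sakai} with $p=2$ and $\om=\vph$, so that
$S_n\De^{1/4}\La_\vph(x)=\De^{1/4}\La_\vph(\Psi_n(x))$. The map
$E_r:=\int_\R g_r(t)\si_t\,dt$ on $M$ is normal, c.c.p.\ and
$\vph$-preserving, and $T_{E_r}=U_r$. Therefore
\[
T_{E_r\Psi_nE_r}=(\De^{-1/4}U_r)\,S_n\,(\De^{1/4}U_r),
\]
which is compact. Thus $E_r\Psi_nE_r\in\cC(M,\vph)$. For fixed $r$
these maps converge to $E_r^2=E_{r/2}$, and $E_{r/2}\to\id_M$ as
$r\to\infty$.

\smallskip\noindent
\textbf{Step 2.} Let $\vph$ be arbitrary. Take $b$ as in \eqref{eq:b},
with support projection $e$. Then $\om:=\vph(b\,\cdot\,b)$ is a
faithful normal positive functional on $eMe$. For
$\Psi\in\cC(eMe,\om)$, define a normal c.c.p.\ map on $M$ by
$\Phi(x):=b\Psi(exe)b$. For $x\in M^+$,
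\[
\vph(\Phi(x))=\om(\Psi(exe))\le\om(exe)=\vph(bxb)\le\vph(x).
\]
The operator $T_\Phi$ is the composition
\[
\La_\vph(x)\mapsto\La_\om(exe)\mapsto\La_\om(\Psi(exe))
\mapsto\La_\vph(b\Psi(exe)b).
\]
The middle arrow is compact. The outer ones are contractions, since
\[
\vph(bx^*exb)\le\vph(x^*x),\qquad
\vph(by^*b^2yb)\le\om(y^*y)
\]
for $x\in n_\vph$ and $y\in eMe$. So $\Phi\in\cC(M,\vph)$. By Step 1
for $eMe$, we can let $\Psi\to\id_{eMe}$. This puts $x\mapsto bxb$ in
the closure of $\cC(M,\vph)$. Finally let $b\to1$, using Lemma
\ref{lem:unit}.
\end{proof}

\subsection{The equivalence of the approximation properties}

We can now prove Theorem \ref{thm:A}.

\begin{theorem}\label{thm:equiv}
For a von Neumann algebra $M$, the following are equivalent:
\begin{enumerate}
\item $M$ has the HAP;
\item $M$ has the $\al$-HAP$_\vph$ for all $\al\in[0,1/2]$ and all
$\vph\in W(M)$;
\item $M$ has the $\al$-HAP$_\vph$ for some $\al\in[0,1/2]$ and some
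$\vph\in W(M)$;
\item $M$ has the CS-HAP$_\vph$ for all $\vph\in W(M)$;
\item $M$ has the CS-HAP$_\vph$ for some $\vph\in W(M)$.
\end{enumerate}
The maps in {\rm(4)} can be chosen to be contractive and to converge to
$\id_M$ in the point-ultraweak topology.
\end{theorem}

\begin{proof}
The HAP is the $1/4$-HAP$_\vph$ for any $\vph$, so (1), (2) and (3) are
equivalent by Proposition \ref{prop:cones}. Proposition
\ref{prop:weight} gives (1)$\Rightarrow$(4) and the last assertion.
Clearly (4)$\Rightarrow$(5).

(5)$\Rightarrow$(3). Let $\Phi_n$ witness the CS-HAP$_\vph$. By Lemma
\ref{lem:cone}, applied to each $\vph_m$, the compact operators
\[
(\De^{1/4}U_r)\,T_{\Phi_n}\,(\De^{-1/4}U_r)
\]
are $1/4$-c.p. For fixed $r$ they converge strongly to $U_r^2$, and
$U_r^2\to1$ as $r\to\infty$. Hence $M$ satisfies (W$_2$). Proposition
\ref{prop:weight} now provides a net of compact $0$-c.p.\ contractions
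converging strongly to $1$. So $M$ has the $0$-HAP$_\vph$.
\end{proof}

\section{Haagerup approximation property and the exponent $p$}

To deduce Theorem \ref{thm:B} from Proposition \ref{prop:sakai}, we
need to transfer compactness from one exponent to another.

\subsection{Compactness on the $L^p$-scale}

Let $\om$ be a faithful normal state on $M$ with density $h$, and let
$\Psi$ be a normal c.c.p.\ map with $\om\circ\Psi\le\om$. By
\cite[Theorem 5.1]{hjx}, the map $\Th_p(x)\mapsto\Th_p(\Psi(x))$
extends to a contraction $\Psi^{(p)}$ on $L^p(M)$ for each
$1<p<\infty$. It is c.p.\ by the density statement in (F1), applied to
$M\otimes\M_m$.

Embed $M$ in $L^1(M)$ by $\Th_1(x):=h^{1/2}xh^{1/2}$. H.~Kosaki's
theorem \cite{ko1} identifies the complex interpolation space
$[M,L^1(M)]_{1/p}$ isometrically with $L^p(M)$, with $x\in M$
corresponding to $\Th_p(x)$. Let $\cF$ be the set of finite sums
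$f(z)=e^{\delta z^2}\sum_ke^{\lambda_kz}x_k$, where $\delta>0$,
$\lambda_k\in\R$ and $x_k\in M$, such that $\|f(it)\|\le1$ and
$\|\Th_1f(1+it)\|_1\le1$ for all $t\in\R$. Then
\begin{equation}\label{eq:int}
\|\Th_pf(z)\|_p\le1\quad
\text{for }f\in\cF\text{ and }\operatorname{Re}z=1/p,
\end{equation}
and $\{\Th_pf(1/p)\mid f\in\cF\}$ is dense in the unit ball of $L^p(M)$
\cite[Lemma 4.2.3]{bl}.

The next lemma is a case of known results on the interpolation of
compact operators \cite{ck,ckm}. We include a direct proof.

\begin{lemma}\label{lem:compact}
Let $1<p,q<\infty$. If $\Psi^{(p)}$ is compact, then so is
$\Psi^{(q)}$.
\end{lemma}

\begin{proof}
For sequences $(f_i)$ and $(\tilde f_j)$ in $\cF$, put
\[
F_{ij}(z):=\tr\bigl(h^{1/2}\Psi(f_i(z))h^{1/2}\tilde f_j(1-z)\bigr),
\qquad 0<\operatorname{Re}z<1.
\]
On the line $\operatorname{Re}z=1/u$ we have
\[
F_{ij}(z)=\tr\bigl(\Psi^{(u)}\Th_uf_i(z)\cdot
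\Th_{u'}\tilde f_j(1-z)\bigr).
\]
So $|F_{ij}|\le1$ by \eqref{eq:int}. Take all limits along a fixed free
ultrafilter on $\N$. By Montel's theorem, the function
\[
G(z):=\lim_j\bigl(F_{jj}(z)-\lim_iF_{ij}(z)\bigr)
\]
is analytic. If $\operatorname{Re}z=1/p$, then
$\Psi^{(p)}\Th_pf_i(z)$ converges in norm along the ultrafilter, and so
$G(z)=0$. Therefore $G$ vanishes identically.

Suppose that $\Psi^{(q)}$ is not compact. By reflexivity and density,
we can choose $f_i\in\cF$ and $\varepsilon>0$ such that
$\Th_qf_i(1/q)\to0$ weakly and
$\|\Psi^{(q)}\Th_qf_i(1/q)\|_q>\varepsilon$. We can then choose
$\tilde f_j\in\cF$ with $|F_{jj}(1/q)|>\varepsilon$. Since
$\lim_iF_{ij}(1/q)=0$, we get $|G(1/q)|\ge\varepsilon$, a
contradiction.
\end{proof}

\subsection{The independence of the exponent}

Theorem \ref{thm:B} is contained in the following statement, because
the HAP is the $L^2$-HAP.

\begin{theorem}\label{thm:Lp}
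If a von Neumann algebra $M$ has the $L^p$-HAP for some $1<p<\infty$,
or merely satisfies {\rm(W$_p$)}, then it has the $L^q$-HAP for all
$1<q<\infty$.
\end{theorem}

\begin{proof}
The $\si$-finite projections $e\in M$ increase to $1$. By (F2), the
c.c.p.\ projections $a\mapsto eae$ of $L^q(M)$ onto $L^q(eMe)$ converge
strongly to $1$. Since (W$_p$) passes to $eMe$, we may assume that $M$
has a faithful normal state $\om$.

Take $\Psi_n$ from Proposition \ref{prop:sakai}. Then
$\Psi_n^{(p)}=S_n$ is compact, so $\Psi_n^{(q)}$ is a compact c.c.p.\
operator by Lemma \ref{lem:compact}. These contractions converge weakly
to $1$ on the dense subspace $\Th_q(M)$, hence on $L^q(M)$. Suitable
convex combinations converge strongly.
\end{proof}

\begin{thebibliography}{DFSW}

\bibitem[Ar]{ara}
H. Araki;
\textit{Some properties of modular conjugation operator of von Neumann
algebras and a non-commutative Radon--Nikodym theorem with a chain rule.}
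Pacific J. Math. \textbf{50} (1974), 309--354.

\bibitem[BL]{bl}
J. Bergh and J. L\"ofstr\"om;
\textit{Interpolation spaces. An introduction.}
Springer-Verlag, 1976.

\bibitem[COST]{cost}
M. Caspers, R. Okayasu, A. Skalski and R. Tomatsu;
\textit{Generalisations of the Haagerup approximation property to
arbitrary von Neumann algebras.} arXiv:1404.2716.

\bibitem[CS1]{cs1}
M. Caspers and A. Skalski;
\textit{The Haagerup property for arbitrary von Neumann algebras.}
arXiv:1312.1491.

\bibitem[CS2]{cs2}
M. Caspers and A. Skalski;
\textit{The Haagerup approximation property for von Neumann algebras via
quantum Markov semigroups and Dirichlet forms.} arXiv:1404.6214.

\bibitem[Ch]{cho}
M. Choda;
\textit{Group factors of the Haagerup type.}
Proc. Japan Acad. Ser. A Math. Sci. \textbf{59} (1983), 174--177.

\bibitem[CLR]{clr}
C. Coine, M. Laforge and \'E. Ricard;
\textit{Schur tests and estimates for positive semigroups on non
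commutative $L_p$.} arXiv:2609.09339.

\bibitem[CK]{ck}
M. Cwikel and N. J. Kalton;
\textit{Interpolation of compact operators by the methods of Calder\'on
and Gustavsson--Peetre.}
Proc. Edinburgh Math. Soc. \textbf{38} (1995), 261--276.

\bibitem[CKM]{ckm}
M. Cwikel, N. Krugljak and M. Masty{\l}o;
\textit{On complex interpolation of compact operators.}
Illinois J. Math. \textbf{40} (1996), 353--364.

\bibitem[DFSW]{dfsw}
M. Daws, P. Fima, A. Skalski and S. White;
\textit{The Haagerup property for locally compact quantum groups.}
J. Reine Angew. Math. \textbf{711} (2016), 189--229.

\bibitem[Ha1]{haa1}
U. Haagerup;
\textit{The standard form of von Neumann algebras.}
Math. Scand. \textbf{37} (1975), 271--283.

\bibitem[Ha2]{haa2}
U. Haagerup;
\textit{An example of a nonnuclear $C^*$-algebra, which has the metric
approximation property.}
Invent. Math. \textbf{50} (1978/79), 279--293.

\bibitem[HJX]{hjx}
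U. Haagerup, M. Junge and Q. Xu;
\textit{A reduction method for noncommutative $L_p$-spaces and
applications.}
Trans. Amer. Math. Soc. \textbf{362} (2010), 2125--2165.

\bibitem[Jo]{jol}
P. Jolissaint;
\textit{Haagerup approximation property for finite von Neumann algebras.}
J. Operator Theory \textbf{48} (2002), 549--571.

\bibitem[Ju]{ju}
M. Junge;
\textit{Doob's inequality for non-commutative martingales.}
J. Reine Angew. Math. \textbf{549} (2002), 149--190.

\bibitem[JX]{jx}
M. Junge and Q. Xu;
\textit{Noncommutative Burkholder/Rosenthal inequalities.}
Ann. Probab. \textbf{31} (2003), 948--995.

\bibitem[Ka]{kat}
T. Kato;
\textit{A generalization of the Heinz inequality.}
Proc. Japan Acad. \textbf{37} (1961), 305--308.

\bibitem[Ko1]{ko1}
H. Kosaki;
\textit{Applications of the complex interpolation method to a von Neumann
algebra: noncommutative $L^p$-spaces.}
J. Funct. Anal. \textbf{56} (1984), 29--78.

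\bibitem[Ko2]{ko2}
H. Kosaki;
\textit{Applications of uniform convexity of noncommutative $L^p$-spaces.}
Trans. Amer. Math. Soc. \textbf{283} (1984), 265--282.

\bibitem[OOT]{oot}
R. Okayasu, N. Ozawa and R. Tomatsu;
\textit{Haagerup approximation property via bimodules.}
arXiv:1501.06293.

\bibitem[OT1]{ot1}
R. Okayasu and R. Tomatsu;
\textit{Haagerup approximation property for arbitrary von Neumann algebras.}
Publ. Res. Inst. Math. Sci. \textbf{51} (2015), 567--603.

\bibitem[OT2]{ot2}
R. Okayasu and R. Tomatsu;
\textit{Haagerup approximation property and positive cones associated with
a von Neumann algebra.} arXiv:1403.3971.

\bibitem[Sa]{sak}
S. Sakai;
\textit{A Radon--Nikodym theorem in $W^*$-algebras.}
Bull. Amer. Math. Soc. \textbf{71} (1965), 149--151.

\bibitem[Sc]{sch}
L. M. Schmitt;
\textit{The Radon--Nikodym theorem for $L^p$-spaces of $W^*$-algebras.}
Publ. Res. Inst. Math. Sci. \textbf{22} (1986), 1025--1034.

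\bibitem[Ta]{tak}
M. Takesaki;
\textit{Theory of operator algebras. II.}
Springer-Verlag, 2003.

\bibitem[Te1]{te1}
M. Terp;
\textit{$L^p$-spaces associated with von Neumann algebras.}
Notes, K\o benhavns Universitet, 1981.

\bibitem[Te2]{te2}
M. Terp;
\textit{Interpolation spaces between a von Neumann algebra and its predual.}
J. Operator Theory \textbf{8} (1982), 327--360.

\end{thebibliography}
\end{document}
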